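\documentclass[oneside]{amsart}
\usepackage{amssymb,mathrsfs}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\tb}{\mathbb{T}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\dd}{\mathcal{D}}
\newcommand{\kk}{\mathcal{K}}
\newcommand{\kf}{\mathsf{k}}
\newcommand{\lf}{\mathsf{l}}
\newcommand{\For}{\operatorname{For}}
\newcommand{\Or}{\operatorname{Or}}
\newcommand{\ed}{\operatorname{ed}}

\begin{document}

\title{Fixed-point Localization for $\rr\pp^{2m}\subset\cc\pp^{2m}$ in Two Steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Netser Zernik's fixed-point formula for integrals of extended equivariant forms on moduli spaces of stable discs in $(\cc\pp^{2m},\rr\pp^{2m})$. We localize first to a locus where the discs of even degree have constant boundary, and only then to the fixed points. The intermediate locus is transverse to the singularities of the propagator. As a result both limits involve only smooth forms, and the terms which the original proof has to resum vanish pointwise.
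\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}

In this paper we reprove the fixed-point formula of \cite{NZ}, which computes the equivariant open Gromov-Witten invariants of $(X,L)=(\cc\pp^{2m},\rr\pp^{2m})$.

On a closed space with a torus action, the integral of an equivariantly closed form is a sum of contributions from the fixed points \cite{AB,BV}. Kontsevich \cite{K} applied this to stable maps. Moduli spaces of discs have boundary, and the classical formula fails for them. Netser Zernik \cite{NZa} corrects the integral by a sum over trees whose edges carry a singular propagator, and proves in \cite{NZ} that the corrected integral localizes. The answer involves the descendent integrals of Pandharipande, Solomon and Tessler \cite{PST}. A related formula for $(\cc\pp^1,\rr\pp^1)$ is proved in \cite{BNPT}, in a setting where no fixed point lies on the boundary.

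As far as we know, \cite[\S4--6]{NZ} is the only previous proof. It takes a singular limit at the fixed points, and then resums the resulting terms over flags of corners, using a coherent system of splittings and isotopies. Our proof needs no singular limit, tubular neighborhoods, splittings or resummation. It consists of one induction, which constructs two 1-forms, and one change of variables, which is used twice.

\subsection{Equivariant open Gromov-Witten invariants}

Let $\tb=U(1)^m$ act on $(X,L)$ in the standard way. Fix the degree and the markings of a disc, and denote this data by $b$. To each tree $T$ with $r(T)$ oriented edges, obtained by cutting such a disc at boundary nodes, one associates spaces
\[
\widetilde{\mm}_T\xrightarrow{p}\check{\mm}_T .
\]
The space $\check{\mm}_T$ is a product of moduli spaces of discs, one for each vertex, and it remembers only the head of each edge. The space $\widetilde{\mm}_T$ remembers the tails too, and is blown up where the two ends of an edge meet in $L$. An \emph{extended form} is a compatible family $\omega=(\omega_T)$ of equivariant forms on the spaces $\check{\mm}_T$. Its integral is
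\begin{equation}\label{eq:int}
\int_b\omega=\sum_T\frac{1}{r(T)!}\int_{\widetilde{\mm}_T}p^*\omega_T\cdot\Lambda_T\ \in\ \rr[\lambda_1,\dots,\lambda_m],
\end{equation}
where $\Lambda_T$ is a product of propagators, one for each edge. The invariants are the integrals of forms pulled back along evaluation maps. Details are recalled in \S\ref{sub:review}.

\subsection{Statement of main results}

\begin{thm}[{\cite[Theorem 1]{NZ}}]\label{thm:intro}
For every extended form $\omega$ with $D\omega=0$,
\[
\int_b\omega=\sum_{[\phi]}\frac{\xi_\phi}{|\operatorname{Aut}\phi|}\int_{\check F_\phi}\frac{\omega_{T(\phi)}}{e(M_\phi)\,e(S_\phi)} .
\]
\end{thm}

Here $\phi$ runs over the isomorphism types of fixed configurations in which every edge goes from a disc of odd degree to a disc of even degree. The bundles $M_\phi$ and $S_\phi$ make up the normal bundle of the fixed locus $\check F_\phi$, and $\xi_\phi$ is the contribution of the propagators. The Euler forms must satisfy canonical boundary conditions. The precise statement is Theorem \ref{thm:main}. As in \cite[\S3.3]{NZ}, it asserts that such Euler forms exist and that any choice of them will do.

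The generating function for the invariants \cite[Theorem 2]{NZ} is obtained in \cite[\S3.4]{NZ} by evaluating the right-hand side. That evaluation does not depend on how Theorem \ref{thm:intro} is proved, and we do not repeat it.

\subsection{The failure of one-step localization}

The following model, taken from \cite[\S6.1]{NZ}, serves only as motivation. Let $m=1$ and consider an edge joining two discs of even degree near the fixed point $p_0\in L$. Suppose the boundary of the first disc is a small circle with center $x$ and radius $|w|$, where $w$ is the smoothing parameter of an interior node. Suppose the second disc is constant at $y$. To leading order, integrating the propagator over the position of the tail gives the winding number of the circle about $y$. This is $1$ for $|y-x|<|w|$ and $0$ otherwise.

If $x,y,w$ are sent to zero at the same rate, the region $|y-x|<|w|$ keeps a fixed share of the mass. The edge then makes a nonzero contribution, which depends on the choices made. If $w$ is sent to zero first, the region disappears.

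\subsection{Outline of proof}

Section \ref{sec:formula} states the formula and defines a suborbifold $Z$ near the fixed locus $F$, by the condition $w=0$. Section \ref{sec:descent} contains the local analysis. In Section \ref{sec:forms} we construct compatible 1-forms $\eta$ and $\eta'$ which localize to $F$ and to $Z$. Section \ref{sec:proof} proves the formula. By Stokes' theorem,
\[
\int_b\omega=\int_b\chi(-t'D\eta')\,\chi(-tD\eta)\,\omega
\]
for a bump function $\chi$ and all $t,t'>0$. We first let $t'\to\infty$. This limit is regular, because each vertex can be translated independently within $Z$. On $Z$ a tail can slide along the boundary of an even disc without changing the integrand, so all trees with such a tail drop out. In the remaining trees the two ends of each edge are far apart, and letting $t\to\infty$ gives the formula.

\subsection{Acknowledgments}

The statement and its notation are due to Netser Zernik \cite{NZ}. So are the plan of combining Stokes' theorem with a localizing form built by induction over the boundary, and the comparison of Segre and Euler forms in Lemma \ref{lem:segre}. We use no result of \cite{NZ} without proof. Like \cite{NZ}, we take from \cite{NZb,NZa} the moduli spaces, the definition of $\int_b$ and Stokes' theorem.

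Localization by $e^{tD\eta}$ goes back to Bismut \cite{B} and Witten \cite{W}, and compactly supported versions appear in the work of Paradan \cite{P}. Our vertex-by-vertex boundary conditions are in the spirit of \cite{PST,BNPT}. The new step is the passage through $Z$.

\section{Fixed-point Formula for Extended Forms}\label{sec:formula}

All orbifolds may have corners. A closed suborbifold is \emph{neat} if it is given by $y=0$ in local charts $[0,\infty)^c_x\times\rr^a_z\times\rr^n_y$, which we call \emph{adapted}. Its dimension may vary between components. Fixed loci of $\tb$ are neat (Lemma \ref{lem:neat}). Fiber integration is normalized by $\int\pi^*\alpha\cdot\alpha'=\int\alpha\cdot\pi_*\alpha'$. All normal bundles below have even rank, so they introduce no signs.

\subsection{Review of resolutions}\label{sub:review}

Write $L=\pp(W_0\oplus W_1\oplus\dots\oplus W_m)$, where $W_0=\rr$ and $W_j=\rr^2$ is rotated by the $j$th factor of $\tb$. Let $X$ be the complexification of $L$. The fixed points $p_0,\dots,p_{2m}$ of $X$ correspond to the weights $\alpha_0=0$ and $\alpha_j=-\alpha_{2m+1-j}=\lambda_j$ for $1\le j\le m$. Only $p_0$ lies in $L$. Put $C_j=\pp(W_j)\subset L$. The Cartan differential is $D=d-\iota_\zeta$, where $\zeta=\sum\lambda_j\zeta_j$ and $\zeta_j$ generates the $j$th circle with period one.

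A \emph{specification} $b=(\kf,\lf,\beta)$ consists of $k$ boundary labels, $l$ interior labels and a degree $\beta\ge0$, such that $k+\beta$ is odd and $k+2l+3\beta\ge3$. A line in $X$ has degree $2$. We call $b$ even or odd according to the parity of $\beta$. Let $\mm_b$ be the moduli space of stable discs of type $b$, with the boundary markings in any cyclic order. Let $\mm_{b,\tau}$ be the moduli space with an additional set $\tau$ of boundary markings.

These spaces are constructed in \cite{NZb,NZa} from the real points of the moduli of closed genus zero maps \cite{FP}, and have the following standard properties.
\begin{itemize}
\item[(M1)] They are compact orbifolds, acted on by $O(2m+1)$ and by relabeling. At every point, the smoothing parameters of the nodes are part of a coordinate system. They take values in $[0,\infty)$ for boundary nodes and in $\cc$ for interior nodes. The locus where given interior nodes persist is parameterized by gluing. Its normal bundle is the sum, over these nodes, of the tensor products of the two tangent lines.
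\item[(M2)] The forgetful map $\mm_{b,\tau}\to\mm_b$ is smooth. Away from $\partial\mm_b$ it is a fiber bundle, whose fiber compactifies the configurations of $\tau$ on the boundary circle.
\item[(M3)] The boundary $\partial\mm_b$ is a disjoint union of \emph{faces}, one for each way of cutting the disc in two at a boundary node. Not counting the node, exactly one half has $k+\beta$ odd. The node is called the \emph{tail} on that half and the \emph{head} on the other. The first half without the tail, and the second half with the head, have specifications $b'$ and $b''$. The face is $B=\mm_{b',\{\mathrm{tail}\}}\times_L\mm_{b''}$, and forgetting the tail gives a map
\[
\gamma:B\to\mm_{b'}\times\mm_{b''}.
\]
\end{itemize}

A \emph{tree} $T$ for $b$ has $r=r(T)$ numbered oriented edges, and the labels and degree of $b$ are distributed among its vertices. Each vertex $v$ receives one more boundary label for each incoming edge, and the resulting data $b_v$ must be a specification. There are finitely many trees. Let $\tau_v$ be the set of outgoing edges at $v$, and put
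\[
\mm_T=\prod_v\mm_{b_v,\tau_v}\xrightarrow{\ \For\ }\check{\mm}_T=\prod_v\mm_{b_v}.
\]
Evaluation at the tail and head of each edge gives $\ed:\mm_T\to(L\times L)^r$. Let $\widetilde{L\times L}$ be the spherical blow up of the diagonal. The space $\widetilde{\mm}_T$ is the pullback of $(\widetilde{L\times L})^r$ along $\ed$, and $p$ is its projection to $\check{\mm}_T$.

A face $B$ of $\check{\mm}_T$ comes from a face of one factor. So there is a map $\gamma:B\to\check{\mm}_{T_+}$ for every tree $T_+$ which splits the corresponding vertex in the same way. An \emph{extended form} is a family of $\tb$-invariant forms $\omega_T$ on $\check{\mm}_T$, with coefficients in $\rr[\lambda]\otimes\bigotimes_{i\in\kf}\operatorname{ev}_i^*\Or(TL)$. It must be invariant under renumbering the edges, and satisfy
\begin{equation}\label{eq:coh}
\omega_T|_B=\gamma^*\omega_{T_+}
\end{equation}
for all such $B$ and $T_+$.

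The propagator $\Lambda$ is any equivariant homotopy kernel in the sense of \cite{NZa}. In particular, it is an equivariant form of total degree $2m-1$ on $\widetilde{L\times L}$, with values in $\operatorname{pr}_2^*\Or(TL)$. It satisfies $D\Lambda=-\operatorname{pr}_2^*\rho$, where $\rho$ is an equivariant form Poincar\'e dual to $p_0$. We write $\Lambda_T$ for the pullback of $\Lambda^{\boxtimes r}$ to $\widetilde{\mm}_T$.

The integral \eqref{eq:int} uses the orientations of \cite{NZa}. These orient the fibers of $\For$ as products of boundary circles, up to a sign depending on $T$. Renumbering the edges changes the orientation and $\Lambda_T$ by the same sign. Stokes' theorem of \cite{NZa} says that
\begin{equation}\label{eq:stokes}
\int_bD\upsilon=0\qquad\text{for every extended form }\upsilon.
\end{equation}

\subsection{The open fixed points}

Let $F_b\subset\mm_b$ be the fixed locus.

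\begin{lem}\label{lem:fixed}
Let $u\in F_b$. If $b$ is even, every disc component of $u$ is mapped to $p_0$. If $b$ is odd, the boundary of $u$ carries no markings or nodes, and the disc component is a cover $z\mapsto z^{\beta^0}$ of a hemisphere bounded by some $C_j$, with $\beta^0$ odd.
\end{lem}

\begin{proof}
A finite cover of $\tb$ acts on the domain, fixing the special points and making $u$ equivariant. Suppose the boundary has a special point, as it does when $b$ is even. Then so does each disc component. A connected compact group of automorphisms of a disc which fixes a boundary point is trivial. So the disc components map into the finite set $X^\tb$, hence to $p_0$, and $\beta$ is even.

If $b$ is odd there is therefore just one disc component, and it has odd degree. Its boundary maps onto a one-dimensional orbit and is nonzero in $H_1(L;\mathbb Z/2)$. The orbit thus meets the invariant hyperplane $\pp(W_1\oplus\dots\oplus W_m)$, and so lies in it. The only such orbits are the $C_j$. Hence the disc maps equivariantly to the complexification of some $C_j$, and has the stated form.
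\end{proof}

Let $b$ be even and $u\in F_b$. The \emph{core} of $u$ is the largest connected subcurve which contains the boundary and on which $u$ is constant. The rest of the domain consists of $s\ge0$ trees of spheres, the \emph{branches}, joined to the core at the \emph{attaching nodes}.

The first sphere of a branch is nonconstant and passes through $p_0$. By equivariance its affine coordinates are monomials. No two weights of $T_{p_0}X$ are positive multiples of each other, so only one of these monomials is nonzero. The sphere is thus a $d$-fold cover of a line $p_0p_a$, totally ramified at both ends. The torus acts trivially on the core, so the smoothing parameter of the attaching node has the nonzero weight $\pm\alpha_a/d$.

\begin{lem}\label{lem:Z}
Let $b$ be even. There are a neighborhood $U_b$ of $F_b$ and a neat suborbifold $Z_b\subset U_b$ containing $F_b$, whose germ at each $u\in F_b$ is the locus where the attaching nodes of $u$ persist. Every disc in $Z_b$ has constant boundary, and the vector fields of $O(2m+1)$ are tangent to $Z_b$. Under $\mm_{b,\tau}\to\mm_b$, the smoothing parameters of the attaching nodes pull back to smoothing parameters of the same nodes.
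\end{lem}

\begin{proof}
By (M1), the locus in question is neat near $u$. It is preserved by small elements of $O(2m+1)$, since they do not change the domain. On this locus the deformed core has degree zero, so the map is constant on it.

The torus fixes no normal vector, so the locus contains every fixed point $u'$ near $u$. The first sphere of each deformed branch still has positive degree. Hence the attaching nodes of $u'$ are the continuations of those of $u$. The germs therefore agree, and they patch together on a neighborhood of the compact set $F_b$.

Finally, $k$ is odd, so some boundary marking survives when $\tau$ is forgotten. Every disc component then keeps a boundary special point, and no component carrying an interior special point is contracted. So forgetting $\tau$ does not change the family of curves near the attaching nodes.
\end{proof}

Near $F_b$, once the branches are ordered, gluing identifies $Z_b$ with an open subset of a product
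\begin{equation}\label{eq:product}
\dd\times\kk .
\end{equation}
Here $\dd$ is the moduli space of cores, that is, of stable discs without a map. The space $\kk$ parameterizes a point $x\in L$ together with $s$ closed stable maps, each with a distinguished marking sent to $x$. It has no boundary, and $\kk\to L$ is a submersion by homogeneity. The torus acts only on $\kk$.

For odd $b$, we let $Z_b=U_b$ be a neighborhood of $F_b$ disjoint from $\partial\mm_b$. In both cases we define
\[
M_b=\text{normal bundle of }F_b\text{ in }Z_b,\qquad S_b=\text{normal bundle of }Z_b\text{ in }U_b .
\]
The normal bundle of $F_b$ in $\mm_b$ is an extension of $S_b$ by $M_b$. Locally $S_b$ is a sum of complex lines, one for each attaching node.

\begin{lem}\label{lem:faces}
Let $\gamma:B\to\mm_{b'}\times\mm_{b''}$ be as in \textup{(M3)}.
\begin{itemize}
\item[(a)] $\gamma^{-1}(F_{b'}\times F_{b''})=F_b\cap B$. If this is nonempty then $b,b',b''$ are even.
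\item[(b)] Near $F_b\cap B$, the map $\gamma$ sends $Z_b\cap B$ to $Z_{b'}\times Z_{b''}$. It maps $S_b$ isomorphically to $S_{b'}\oplus S_{b''}$ on fibers, respecting the line summands.
\item[(c)] It maps $M_b$ isomorphically on fibers to the kernel of the map $\delta:M_{b'}\oplus M_{b''}\to T_{p_0}L$ which measures the relative displacement of the two cores.
\end{itemize}
In particular, $\gamma$ is injective on the normal spaces of the fixed locus.
\end{lem}

\begin{proof}
The map $\gamma$ is equivariant, so it preserves fixed points. Conversely, suppose $\gamma(u)$ is fixed. The second half carries the head, so by Lemma \ref{lem:fixed} it is even, with boundary at $p_0$. The boundary of the first half then passes through $p_0$, so it too is even. Thus $u$ consists of a core at $p_0$ with invariant branches, and is fixed. This proves (a).

The attaching nodes of $u$ are those of its two halves, so (b) follows from (M1) and the last part of Lemma \ref{lem:Z}. In terms of \eqref{eq:product}, the restriction of $\gamma$ to $Z_b\cap B$ is the product of two maps. One is the map from a face of $\dd$ onto $\dd'\times\dd''$ which forgets the tail. The other is the inclusion $\kk=\kk'\times_L\kk''\subset\kk'\times\kk''$. This gives (c).
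\end{proof}

For a tree $T$, let $\check F_T\subset\check Z_T\subset U_T\subset\check{\mm}_T$ be the products of the corresponding spaces over the vertices.

A \emph{profile} $\phi$ for $T=T(\phi)$ records the following data of a point of $\check F_T$. At an odd vertex, it records the degree $\beta^0$ of the disc component and the image $p_a$ of its center. At an even vertex $v$, it records an ordered list of the $s_v$ branches, each with its degree, its markings and the pair $(a,d)$. The pairs $(a,\beta^0)$ and $(a,d)$ are determined by the weights with which $\tb$ rotates the boundary circle and the attaching node, respectively. So all these data are locally constant.

Let $\check F_\phi$ be the compact orbifold of fixed points with ordered branches and profile $\phi$. Cutting at the nodes identifies it with the product of the same name in \cite[\S3.2]{NZ}. Forgetting the order gives a covering
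\begin{equation}\label{eq:cover}
\coprod_{T(\phi)=T}\check F_\phi\to\check F_T,\qquad\text{of degree }\ \boldsymbol s(\phi)!=\prod_{v\text{ even}}s_v!\ \text{ under }\check F_\phi .
\end{equation}
Let $M_\phi$ and $S_\phi$ be the pullbacks of $\bigoplus_vM_{b_v}$ and $\bigoplus_vS_{b_v}$ to $\check F_\phi$.

\subsection{Fixed-point formula for extended forms}

A tree, or a profile for it, is \emph{odd-even} if no even vertex carries a tail and no odd vertex carries a head or a label from $\kf$.

Let $\phi$ be odd-even. Over $\check F_\phi$, each tail maps to some $C_j$ and each head maps to $p_0$. In particular $\Lambda_T$ is smooth there without blowing up, and we set
\[
\xi_\phi=\For_*\Lambda_T\quad\text{on }\check F_\phi .
\]
This is a constant which does not depend on $\Lambda$. Indeed, the restriction of $\Lambda$ to $C_j\times\{p_0\}$ has odd degree, so it is a 1-form. It is determined by $\iota_\zeta\Lambda=\rho|_{p_0}=\lambda_1\cdots\lambda_m$, where we have oriented $T_{p_0}L$ suitably. The flow of $\zeta_j$ goes twice around $C_j$ in unit time. Integrating each tail over its boundary circle gives
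\[
\xi_\phi=\pm\prod_{v\text{ odd}}\left(\frac{\beta_v^0\,\lambda_1\cdots\lambda_m}{2\alpha_{a_v}}\right)^{|\tau_v|}.
\]

A face $B$ of $\check F_\phi$ cuts one core in two, and so determines a profile $\phi_+$. By Lemma \ref{lem:faces} and its proof, $\gamma$ maps $B$ onto $\check F_{\phi_+}$ and lowers the dimension by one. It is covered by the fiberwise isomorphisms
\begin{equation}\label{eq:bc}
M_\phi|_B\to\ker\delta\subset M_{\phi_+},\qquad S_\phi|_B\to S_{\phi_+}.
\end{equation}

\begin{defn}
A form on $\check F_\phi$ is \emph{canonical} if its restriction to each face is pulled back along $\gamma$. A form on $M_\phi$ or $S_\phi$, or on one of their sphere bundles, is \emph{canonical} if its restriction over each face is pulled back along the corresponding map in \eqref{eq:bc}.
\end{defn}

Canonical forms are preserved by sums, products, inverses, $D$ and fiber integration. Since $\gamma$ lowers the dimension,
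\begin{equation}\label{eq:can}
\int_{\check F_\phi}d\epsilon=\int_{\partial\check F_\phi}\epsilon=0\qquad\text{for canonical }\epsilon .
\end{equation}

An \emph{angular form} for an equivariant bundle $E$ is an invariant form $\theta$ on the sphere bundle $\pi:\sph(E)\to Y$, with coefficients in $\Or(E)\otimes\rr[\lambda]$, such that $\pi_*\theta=1$ and $D\theta=-\pi^*e$ for some $e$. We call $e$ the associated \emph{Euler form}. In rank zero we take $e=1$. A \emph{canonical Euler form} is one associated with a canonical angular form. It is then canonical in the sense above, because $e=-\pi_*(D\theta\cdot\theta)$.

\begin{thm}\label{thm:main}
For every odd-even profile $\phi$, the bundles $M_\phi$ and $S_\phi$ admit canonical Euler forms. For any choice of these, and any extended form $\omega$ with $D\omega=0$,
\begin{equation}\label{eq:main}
\int_b\omega=\sum_{\phi\text{ odd-even}}\frac{\xi_\phi}{r(\phi)!\,\boldsymbol s(\phi)!}\int_{\check F_\phi}e(M_\phi)^{-1}e(S_\phi)^{-1}\,\omega_{T(\phi)} .
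\end{equation}
Each summand is independent of the choice of Euler forms and of $\Lambda$.
\end{thm}

Renumbering the edges or reordering the branches does not change a summand. Collecting isomorphic profiles therefore gives Theorem \ref{thm:intro}.

\section{Fixed-point Localization by Steepest Descent}\label{sec:descent}

From now on, fix $\lambda\in\rr^m$ with rationally independent coordinates. Then $\zeta$ is an ordinary vector field. It vanishes exactly on the fixed locus, and acts invertibly on its normal spaces.

Fix also a smooth function $\chi:\rr\to\rr$, supported in $[-1,1]$, with $\chi(0)=1$. A smooth function $\psi$ can be applied to an even form $\alpha=\alpha_0+\alpha_+$, with $\alpha_0$ its part of degree zero, by the finite sum
\[
\psi(\alpha)=\sum_j\psi^{(j)}(\alpha_0)\,\alpha_+^j/j!\,.
\]
This operation commutes with pullback, and $D\psi(\alpha)=\psi'(\alpha)D\alpha$. If $\eta$ is a 1-form and $f=\iota_\zeta\eta$, then $\chi(-tD\eta)=\chi(tf-t\,d\eta)$ is supported in $\{|f|\le1/t\}$.

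\subsection{The limit}

Let $Z\subset Y$ be a neat suborbifold to which $\zeta$ is tangent, with normal bundle $\pi:N\to Z$. The forms whose pullback to $Z$ vanishes make up an ideal, generated in an adapted chart by the $y_i$ and $dy_i$. A form $\alpha$ has \emph{order two} along $Z$ if it lies locally in the square of this ideal. Let $\mu_\varepsilon(x,z,y)=(x,z,\varepsilon y)$. By Taylor's theorem, such a form has a \emph{quadratic part}
\[
\alpha^{(2)}=\lim_{\varepsilon\to0}\varepsilon^{-2}\mu_\varepsilon^*\alpha ,
\]
with convergence in $C^\infty$ on compact sets.

If $g:(Y_1,Z_1)\to(Y,Z)$ is a smooth map of pairs, then $\mu_\varepsilon^{-1}g\mu_\varepsilon$ converges to the induced map $Ng$ of normal bundles. Hence
\begin{equation}\label{eq:nat}
(g^*\alpha)^{(2)}=(Ng)^*\alpha^{(2)} .
\end{equation}
In particular, $\alpha^{(2)}$ is a well-defined form on the total space of $N$. Taking the quadratic part commutes with $d$ and $\iota_\zeta$.

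\begin{defn}
A 1-form $\eta$ \emph{localizes to} $Z$ if it has order two along $Z$, the function $f=\iota_\zeta\eta$ is positive off $Z$, and $f^{(2)}$ is positive definite on the fibers of $N$.
\end{defn}

This condition is local, and is preserved by partitions of unity. If $\eta$ has order two near $u\in Z$ and $f^{(2)}$ is positive definite at $u$, then $\eta$ localizes to $Z$ near $u$. If $Z=Y$, the condition just says $\eta=0$.

When $\eta$ localizes to $Z$, the form $q=\eta^{(2)}$ has a \emph{Segre form}
\[
\sigma(q)=\pi_*\chi(-Dq)
\]
on $Z$, with values in $\Or(N)$. The integrand has compact support in each fiber.

\begin{prop}\label{prop:limit}
Suppose $\eta$ localizes to $Z\subset Y$. For every compactly supported form $\alpha$ on $Y$ with values in $\Or(TY)$,
\[
\lim_{t\to\infty}\int_Y\chi(-tD\eta)\,\alpha=\int_Z\sigma(\eta^{(2)})\,\alpha|_Z .
\]
\end{prop}

\begin{proof}
By a partition of unity, we may assume that $\alpha$ is supported either away from $Z$ or in an adapted chart. In the first case the integrand vanishes for large $t$. In the second, $f\ge c|y|^2$ on the support of $\alpha$, for some $c>0$. Put $t=\varepsilon^{-2}$ and change variables by $\mu_\varepsilon$. The integrand becomes
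\[
\chi(-\varepsilon^{-2}\mu_\varepsilon^*D\eta)\cdot\mu_\varepsilon^*\alpha .
\]
It is supported in a compact set independent of $\varepsilon$, and converges uniformly to $\chi(-D\eta^{(2)})\cdot\pi^*(\alpha|_Z)$. Now integrate along the fiber.
\end{proof}

\subsection{Equivariant Segre forms}

\begin{lem}\label{lem:segre}
Let $E$ be $M_\phi$ or $S_\phi$. Let $q=q^{(2)}$ be an invariant canonical 1-form on $E$ which localizes to the zero section, and let $e$ be a canonical Euler form for $E$. Then
\[
e\cdot\sigma(q)=1+d\epsilon
\]
for a canonical form $\epsilon$ on $\check F_\phi$. In particular, $e$ is invertible.
\end{lem}

\begin{proof}
In rank zero there is nothing to prove. Otherwise let $\theta$ be the angular form, and pull back $\theta$ and $A=\chi(-Dq)$ to the spherical blow up $\tilde\pi:\tilde E\to\check F_\phi$ of the zero section. We have $DA=0$, so $D(\theta A)=-\tilde\pi^*e\cdot A$. The fiberwise boundary of $\tilde E$ is $\sph(E)$ with its orientation reversed, and there $A=\chi(0)=1$. The field $\zeta$ is tangent to the fibers. Stokes' theorem along the fiber thus gives
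\[
-e\cdot\sigma(q)=d\,\tilde\pi_*(\theta A)-1 .
\]
The form $\epsilon=-\tilde\pi_*(\theta A)$ is canonical because $\theta$ and $q$ are. The part of degree zero of the identity shows that $e$ is invertible.
\end{proof}

\section{Localizing Forms}\label{sec:forms}

\begin{defn}
An \emph{additive family} assigns to every specification $b$ a real $\tb$-invariant 1-form $\eta_b$ on $\mm_b$. The forms must be invariant under all bijections of boundary labels and of interior labels, and on every face they must satisfy
\begin{equation}\label{eq:add}
\eta_b|_B=\gamma^*(\eta_{b'}+\eta_{b''}) .
\end{equation}
\end{defn}

Given an additive family, put $\eta_T=\sum_v\eta_{b_v}$ on $\check{\mm}_T$. These forms satisfy \eqref{eq:coh} and are invariant under renumbering the edges.

\begin{prop}\label{prop:forms}
There are additive families $\eta$ and $\eta'$ such that, for every $b$, the form $\eta_b$ localizes to $F_b$ on all of $\mm_b$, and $\eta'_b$ localizes to $Z_b$ on a neighborhood of $F_b$.
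\end{prop}

\begin{proof}
The two constructions are the same. We write $\eta$ for either family, and $Z$ for $F_b$ or $Z_b$ accordingly. We use induction on $n(b)=k+2l+3\beta$. On a face we have $n(b')+n(b'')=n(b)+1$, and both terms are at least $3$. So the right side of \eqref{eq:add} is already defined, and gives an invariant form $\eta_\partial$ on $\partial\mm_b$. By Lemma \ref{lem:faces} and \eqref{eq:nat}, it has the required localizing property on the boundary.

\emph{Agreement at the corners.} We check that the two pullbacks of $\eta_\partial$ to a corner of codimension two agree. By continuity it suffices to consider a chain of three smooth discs $u_1,u_2,u_3$. Write $\eta(u_i)$ for the pullback of the form attached to $u_i$, with its heads kept and its tails forgotten. Which side of a node is the tail is decided by the parity of the outer disc, so it does not depend on the order in which the nodes are cut.

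Cut one node and forget its tail. If $u_2$ remains stable, apply \eqref{eq:add} to the other node. The result is $\eta(u_1)+\eta(u_2)+\eta(u_3)$, which is symmetric.

If $u_2$ becomes unstable, then it is constant, and its only special points are the two nodes and one boundary marking $a$. Its number of heads and boundary markings is odd, so both nodes are tails on $u_2$. Thus the same thing happens whichever node is cut. In each case $u_2$ is contracted, and $a$ takes the place of the head on one of the outer discs. The two results are
\[
\eta(u_1;\mathrm{head})+\eta(u_3;a)\qquad\text{and}\qquad\eta(u_1;a)+\eta(u_3;\mathrm{head}).
\]
They are equal by invariance under relabeling.

\emph{Local solutions.} Near each $u\in\mm_b$ we find a 1-form which extends $\eta_\partial$ and has the required property. We use a chart adapted to $Z$ if $u\in F_b$, and a chart disjoint from $F_b$ otherwise.

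Suppose $u$ is an interior point. If $u\notin F_b$, take any 1-form which is positive on $\zeta$. If $u\in F_b$, take $\sum_i\zeta(y_i)\,dy_i$. This has order two, since $\zeta$ is tangent to $Z$. Its contraction with $\zeta$ is $\sum_i\zeta(y_i)^2$. The quadratic part of this function is positive definite at $u$, since $\zeta$ acts invertibly on the normal space.

Suppose $u$ is a boundary point. Extend $\eta_\partial$ by Lemma \ref{lem:extend}. If $u\in F_b$, the extension has order two along $Z$. The field $\zeta$ and the $y$-directions are tangent to the boundary. So the value of $f$ at $u$, and its quadratic part there when $u\in F_b$, are those computed on the boundary. The required positivity therefore holds at $u$, and hence near $u$.

\emph{Patching.} Average each local solution over the isotropy group of its chart, and combine finitely many of them by a partition of unity. Near $F_b$, only charts centered on $F_b$ contribute. Finally, average over $\tb$ and over the permutations of the labels. These groups preserve $\zeta$, $\eta_\partial$ and the germ of $Z$ along $F_b$. So the resulting form $\eta_b$ has all the required properties.
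\end{proof}

\section{Proof of the Fixed-point Formula}\label{sec:proof}

Fix $\eta$ and $\eta'$ as in Proposition \ref{prop:forms}. Shrink the neighborhoods $U_b$ so that $\eta'_b$ localizes to $Z_b$ on $U_b$. By Lemma \ref{lem:fixed}, we may also assume that the boundary of an even disc in one of these neighborhoods never meets the boundary of an odd disc in another. For every tree $T$, the form $\eta_T$ localizes to $\check F_T$ on $\check{\mm}_T$, and $\eta'_T$ localizes to $\check Z_T$ on $U_T$.

\subsection{Localizing to constant boundaries}

\begin{lem}\label{lem:transverse}
For every tree $T$, the set $\widetilde Z_T=p^{-1}(\check Z_T)$ is a neat suborbifold of $p^{-1}(U_T)$, and $p$ identifies its normal bundle with the pullback of the normal bundle of $\check Z_T$.
\end{lem}

\begin{proof}
Consider a point of $\For^{-1}(\check Z_T)\subset\mm_T$. Let $x$ be the boundary coordinates there, and $w$ the pullbacks of the smoothing parameters which cut out $\check Z_T$. By (M1) and Lemma \ref{lem:Z}, the functions $(x,w)$ are part of a coordinate system. For each edge $e$ whose two ends have the same image in $L$, let $n_e$ be the pullback of normal coordinates to the diagonal.

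One copy of $O(2m+1)$ acts for each vertex, and the resulting vector fields are tangent to $\{x=w=0\}$. Since $T$ is a tree and $O(2m+1)$ is transitive on $L$, these fields vary the $n_e$ independently. Hence $(x,w,(n_e))$ is part of a coordinate system. The blow up replaces each $n_e$ by polar coordinates and leaves $w$ unchanged.
\end{proof}

Write $A_t=\chi(-tD\eta_T)$, and let $\sigma'=\sigma\bigl({\eta_T'}^{(2)}\bigr)$, a form on $\check Z_T$. For an odd-even tree, the ends of each edge have distinct images over $U_T$. Moreover $\For$ is a bundle with compact fibers over $U_T$, by (M2). So $\Xi_T=\For_*\Lambda_T$ is a smooth form on $U_T$.

\begin{prop}\label{prop:first}
If $D\omega=0$, then for all large $t$,
\begin{equation}\label{eq:first}
\int_b\omega=\sum_{T\text{ odd-even}}\frac1{r(T)!}\int_{\check Z_T}A_t\,\sigma'\,\omega_T\,\Xi_T .
\end{equation}
\end{prop}

\begin{proof}
Write $\chi(x)=1+x\psi(x)$ with $\psi$ smooth. Then
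\[
\chi(-tD\eta)\,\omega-\omega=-D\bigl(t\eta\,\psi(-tD\eta)\,\omega\bigr).
\]
At our fixed $\lambda$, the expression in parentheses is an extended form with real coefficients, and \eqref{eq:stokes} applies to it. The same holds for $\eta'$. Using this twice, we find that for all $t,t'>0$,
\begin{equation}\label{eq:cut}
\int_b\omega=\sum_T\frac1{r(T)!}\int_{\widetilde{\mm}_T}\chi(-t'D\,p^*\eta'_T)\cdot p^*(A_t\,\omega_T)\,\Lambda_T .
\end{equation}
Take $t$ so large that $A_t$ is supported in $U_T$ for every $T$, and vanishes if $\check F_T$ is empty. By Lemma \ref{lem:fixed}, this removes all trees with a head or a label from $\kf$ on an odd vertex.

The form $p^*(A_t\omega_T)\Lambda_T$ is smooth and compactly supported on $p^{-1}(U_T)$. By Lemma \ref{lem:transverse}, $p^*\eta'_T$ localizes to $\widetilde Z_T$ there, with Segre form $p^*\sigma'$. Let $t'\to\infty$ and apply Proposition \ref{prop:limit}. The integral for $T$ in \eqref{eq:cut} tends to
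\begin{equation}\label{eq:onZ}
\int_{\widetilde Z_T}p^*(A_t\,\sigma'\,\omega_T)\,\Lambda_T .
\end{equation}

Suppose an even vertex of $T$ carries a tail. In the interior of $\widetilde Z_T$, slide this tail along the boundary circle of its disc. The map $p$ does not change, because it forgets the tail. The map $\ed$ does not change either, because the boundary of the disc is mapped to a point. The integrand of \eqref{eq:onZ} is pulled back along $(p,\ed)$, and we have found a nonzero tangent vector in the kernel of the differential. So the part of top degree of the integrand is zero.

Only odd-even trees remain. For these, integrating along the fibers of $\For$ turns \eqref{eq:onZ} into the integral in \eqref{eq:first}.
\end{proof}

\subsection{Localizing to the fixed points}

For a profile $\phi$ of a tree $T$, let $q_M$ be the quadratic part of $\eta_T|_{\check Z_T}$ along $\check F_T$, pulled back to $M_\phi$. Let $q_S$ be the pullback of ${\eta'_T}^{(2)}$ to $S_\phi$. Both forms are invariant and localize to the zero section. By \eqref{eq:add} and \eqref{eq:nat}, their restrictions over a face are the pullbacks of the same forms for $\phi_+$ along the maps \eqref{eq:bc}. In particular, both are canonical.

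\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Existence of canonical Euler forms.} We use the construction of Mathai and Quillen \cite{MQ}; see also \cite{PV}. An invariant metric and an invariant metric connection on an equivariant bundle determine a $D$-closed Thom form, polynomial in $\lambda$ and rapidly decreasing along the fibers. Its integral along rays is an angular form. The construction commutes with pullback. So it is enough to find metrics and connections which, over each face, are pulled back along \eqref{eq:bc}.

By \eqref{eq:product}, $\check F_\phi$ is the product of the moduli spaces of the cores with an orbifold $\kk_\phi$ without boundary, and $M_\phi$ is pulled back from $\kk_\phi$. Since $L^\tb$ is a point, $\kk_{\phi_+}=\kk_\phi$, and $\ker\delta$ is the pullback of the same bundle. Any invariant metric and metric connection pulled back from $\kk_\phi$ will therefore do for $M_\phi$.

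Now consider one line summand of $S_\phi$. The torus rotates its fibers with nonzero weight, so $\iota_\zeta q_S$ is a Hermitian metric on it. On the unit circle bundle, $q_S$ is rotation invariant and takes the value $1$ on $\zeta$. A constant multiple of $q_S$ is thus a unitary connection. Over each face, these metrics and connections are pulled back from those for $\phi_+$. Their direct sum will do for $S_\phi$.

\emph{The formula.} Let $t\to\infty$ in \eqref{eq:first}, and apply Proposition \ref{prop:limit} to $\check F_T\subset\check Z_T$. We may insert a cutoff function equal to $1$ near $\check F_T$ to make the support compact. After pulling back to $\check F_\phi$, the form $\sigma'$ becomes $\sigma(q_S)$ and $\Xi_T$ becomes $\xi_\phi$. By \eqref{eq:cover},
\begin{equation}\label{eq:second}
\int_b\omega=\sum_{\phi\text{ odd-even}}\frac{\xi_\phi}{r(\phi)!\,\boldsymbol s(\phi)!}\int_{\check F_\phi}\sigma(q_M)\,\sigma(q_S)\,\omega_{T(\phi)} .
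\end{equation}

Let $e_M$ and $e_S$ be any canonical Euler forms. By Lemma \ref{lem:segre}, $e_M\sigma(q_M)=1+d\epsilon_M$ and $e_S\sigma(q_S)=1+d\epsilon_S$, with $\epsilon_M,\epsilon_S$ canonical. On $\check F_\phi$ we have $D=d$, so $e_M$, $e_S$ and $\omega_{T(\phi)}$ are closed there. Hence
\[
\bigl(\sigma(q_M)\sigma(q_S)-e_M^{-1}e_S^{-1}\bigr)\,\omega_{T(\phi)}
=d\Bigl(e_M^{-1}e_S^{-1}\,(\epsilon_M+\epsilon_S+\epsilon_M\,d\epsilon_S)\,\omega_{T(\phi)}\Bigr).
\]
The restriction of $\omega_{T(\phi)}$ is canonical by \eqref{eq:coh}, so the right side integrates to zero by \eqref{eq:can}. Each summand of \eqref{eq:second} therefore equals the corresponding summand of \eqref{eq:main}, whatever the choice of $e_M$ and $e_S$. Independence of $\Lambda$ follows from the computation of $\xi_\phi$.

We have proved these identities for a dense set of $\lambda$. The part of degree zero of an Euler form on $\check F_\phi$ is a locally constant nonzero polynomial in $\lambda$. So every term of \eqref{eq:main} is a rational function of $\lambda$, and the identities hold as identities of rational functions.
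\end{proof}

\section{Appendix: orbifolds with corners}

\begin{lem}\label{lem:neat}
The fixed locus of $\tb$ on an orbifold with corners is neat, and $\tb$ fixes no nonzero normal vector.
\end{lem}

\begin{proof}
A finite cover of $\tb$ acts on a chart around a fixed point. Being connected, it preserves each boundary hyperplane. Average the boundary coordinates to make them invariant. Choose an invariant complement to their differentials in the cotangent space, and lift it equivariantly to a space of functions, again by averaging. In the resulting coordinates the action is linear, and trivial on the boundary coordinates.
\end{proof}

\begin{lem}\label{lem:extend}
Suppose forms $\eta_i$ are given on the faces $\{x_i=0\}$ of a product chart in $[0,\infty)^c\times\rr^a\times\rr^n_y$, and that their pullbacks to the pairwise intersections agree. Then they extend to a form on the chart. If they have order two along $\{y=0\}$, so does the extension.
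\end{lem}

\begin{proof}
For nonempty $I\subset\{1,\dots,c\}$, let $\pi_I$ be the projection which sets $x_i=0$ for $i\in I$. Let $\eta_I$ be the common pullback of the $\eta_i$, $i\in I$, to its image. Take
\[
\sum_{I\ne\emptyset}(-1)^{|I|+1}\pi_I^*\eta_I .
\]
On the face $\{x_i=0\}$, the terms $I$ and $I\cup\{i\}$ cancel for every nonempty $I$ not containing $i$, leaving $\eta_i$. The projections preserve $y$, which gives the last claim.
\end{proof}

\end{document}
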